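\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Birational self-maps of bounded degree]{Birational self-maps of bounded degree\\ and conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prob*}{Problem}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OOO}{\mathcal O}
\newcommand{\EEE}{\mathcal E}
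\newcommand{\HHH}{\mathcal H}
\newcommand{\JJJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{\par\smallskip}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\begin{abstract}
Let $X$ be a variety of dimension $n\geq 2$ in characteristic zero, and let $\delta_X(d)$ be the dimension of the set of its birational self-maps of degree at most $d$. We prove that $\delta_X(d)=O(d^{n-1})$, and that this order of growth is attained if and only if $X$ is birational to a conic bundle.

For all other varieties we obtain $\delta_X(d)=O(d^{n-2})$, and for birationally solid varieties $\delta_X(d)=O(\log d)$. Both bounds are optimal. In dimension three this gives the optimal bound for each of the three types of Mori fiber spaces.
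\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Notation}
We work over an algebraically closed field $\kk$ of characteristic zero, and varieties are irreducible. Throughout, $X\subseteq\PP^N$ is a smooth projective variety of dimension $n\geq2$ with hyperplane class $H$. The degree of a divisor $D$ on $X$ is $\deg D:=D\cdot H^{n-1}$, and the \emph{degree} of $f\in\Bir(X)$ is $\deg f:=\deg f^*H$.

The letter $C$ stands for a positive constant which depends only on $(X,H)$ and may change from line to line. Results quoted for complex varieties apply here by the Lefschetz principle.

\subsection{Families of bounded degree}\label{problem.sec}
A \emph{family} in $\Bir(X)$ parametrized by a variety $V$ is a birational self-map of $V\times X$ over $V$ which restricts to an isomorphism between two open sets surjecting onto $V$. It is \emph{injective} if the resulting map $V\to\Bir(X)$ is. Such families were studied by \name{Blanc--Furter} \cite{BF} for $X=\PP^n$ and by \name{Regeta--Urech--van Santen} \cite{RUS} in general. We put
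\[
\delta_X(d):=\max\Big\{\dim V \Bigm| \begin{array}{l} V\text{ parametrizes an injective family}\\ \text{of maps of degree}\leq d\end{array}\Big\}.
\]
Another choice of $H$, or of the model $X$, changes degrees by a bounded factor \cite{Da}. So the order of growth of $\delta_X$ is a birational invariant.

\begin{prob*}
How fast can $\delta_X(d)$ grow, and what does its growth say about $X$?
\end{prob*}

For $X=\PP^n$ this is the classical problem of counting the parameters of Cremona transformations. In the plane one has $\delta_{\PP^2}(d)=4d+6$ for $d\geq 2$, see \cite{BCM}. If $X$ is not uniruled, then $\delta_X$ is bounded by a theorem of \name{Hanamura} \cite{Ha}, see \cite[Proposition~2.4]{FU} for this formulation. For an arbitrary uniruled $X$, counting coefficients gives $\delta_X(d)=O(d^n)$. We know of no better general bound in the literature, nor of a conjectural answer.

\subsection{Maximal growth and conic bundles}
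We say that $X$ is \emph{birational to a conic bundle} if there is a dominant rational map $X\dto S$ whose general fiber is a rational curve.

\begin{thmA}
For every $X$ we have $\delta_X(d)\leq Cd^{n-1}$. If $X$ is birational to a conic bundle, then $\delta_X(d)\geq C^{-1}d^{n-1}$ for all large $d$.
\end{thmA}

The upper bound is proved in Section~\ref{section.sec} and the lower bound in Example~\ref{conic.exa}. Our main result is that all other varieties lose a full power of $d$.

\begin{thmB}
If $X$ is not birational to a conic bundle, then $\delta_X(d)\leq Cd^{n-2}$.
\end{thmB}

The proof is in Section~\ref{gap.sec}. The exponent is optimal in every dimension, see Example~\ref{cubic.exa}. Together, the two theorems give a criterion for the existence of a conic bundle structure.

\begin{cor*}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is birational to a conic bundle.
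\item[(ii)] $\delta_X(d)$ has order of growth $d^{n-1}$.
\item[(iii)] The quotient $\delta_X(d)/d^{n-2}$ is unbounded.
\end{enumerate}
\end{cor*}

\begin{rem}
\name{Chen--Esser--Regeta--Urech--van Santen} ask how much of $X$ can be read off from $\Bir(X)$, see \cite[Question~1.1]{CERUS}. They show that a ruled complex variety is determined, up to birational maps and field automorphisms, by the abstract group, and they single out the uniruled non-ruled varieties as the unclear case. The corollary applies to these, but it uses the families and the degree, and not only the group law.
\end{rem}

\subsection{Solid varieties and threefolds}
For uniruled $X$ let $\beta(X)$ be the largest dimension of the base of a Mori fiber space birational to $X$. By the relative minimal model program, this is also the largest dimension of the base of a rational fibration of $X$ with uniruled general fiber. Such fibrations specialize, so $\beta(X)$ is unchanged by an algebraically closed extension of $\kk$.

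We have $\beta(X)=n-1$ exactly when $X$ is birational to a conic bundle. At the other extreme, $X$ is called \emph{birationally solid} if $\beta(X)=0$. This includes all birationally rigid Fano varieties.

\begin{thmC}
If $X$ is birationally solid, then $\delta_X(d)\leq C\log d$ for $d\geq 2$.
\end{thmC}

See Section~\ref{solid.sec} for the proof and Example~\ref{V6.exa} for optimality. For a uniruled threefold we thus get the optimal bounds $d^2$, $d$ and $\log d$ for $\beta(X)=2$, $1$ and $0$. We do not settle the following question in the range $1\leq\beta(X)\leq n-3$.

\begin{que}
Is $\delta_X(d)=O(d^{\beta(X)})$ whenever $\beta(X)\geq1$?
\end{que}

\subsection{The method}
A birational map is determined, up to a bounded number of parameters, by the valuations of the divisors which it contracts. We reach these valuations by blowing up their centers one at a time, and we count the parameters of each center by means of normal vector fields. Bounding the dimension of a family of transformations by vector fields is an idea of \name{Ramanujam} \cite{Ra}, see also \name{Kraft--Zaidenberg} \cite[Section~2]{KZ}.

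Many centers stop moving as soon as the map is fixed on a linear section of $X$. For the others we use subadjunction \cite{Ka,FH} to show that each parameter causes a definite loss of volume. The volume is then bounded with the help of a Mori fiber space, as in the Noether--Fano method and the Sarkisov program \cite{Co}. Here we rely on \cite{BCHM} and on \name{Birkar}'s boundedness theorems \cite{Bi}.

\section{Parameters and normal vector fields}

\subsection{Two elementary estimates}
A nondegenerate variety of dimension $\gamma$ in $\PP^r$ has degree at least $r-\gamma+1$. Hence, if $\Theta$ is a base point free space of sections of a line bundle $R$ on a projective variety of dimension $\gamma$, and if $\Theta$ defines a generically finite map, then
\begin{equation}\label{min.eq}
\dim\Theta\leq R^\gamma+\gamma .
\end{equation}

\begin{lem}\label{cone.lem}
Let $Y\subseteq \PP^r$ be a normal projective variety and $G$ an effective Weil divisor of degree $\leq e$. Then some nonzero section of $\OOO_Y(e)$ has divisor $\geq G$. In particular, a rational map given by a linear system of degree $\leq e$ is given by sections of $\OOO_Y(e)$.
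\end{lem}
\begin{proof}
Let $\pi\colon Y\to\PP^{\dim Y}$ be a finite linear projection. For each prime component $G'$ of $G$ pull back the equation of $\pi(G')$, which has degree $\leq\deg G'$, and multiply these equations with multiplicities.
\end{proof}

\subsection{The generic member of a family}\label{generic.sec}
From now on we fix an injective family of maps of degree $\leq d$ parametrized by $V$. Let $K$ be an algebraic closure of $\kk(V)$ and $f\in\Bir(X_K)$ the generic member. Then $\deg f\leq d$, and we have to estimate
\[
\tau:=\trdeg_\kk K=\dim V .
\]
The field $K$ is algebraic over the field of definition of the graph of $f$. Otherwise the family would be constant along the general fibers of a rational map from $V$ to a variety of smaller dimension.

By a \emph{subfield} we always mean an algebraically closed field $F$ with $\kk\subseteq F\subseteq K$. The $K$-vector space $\Der_F K$ has dimension $\trdeg_FK$.

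\subsection{Normal vector fields}\label{normal.sec}
Let $Z$ be a smooth projective variety over a subfield $F$, and let $\Gamma\subseteq Z_K$ be a subvariety with ideal sheaf $I$. Every $\p\in\Der_FK$ acts on $\OOO_{Z_K}$ through the coefficients. It defines a \emph{normal vector field}
\[
\nu_\p\colon I/I^2\to\OOO_\Gamma,\qquad y\mapsto \p y \bmod I .
\]
These form a $K$-subspace $T_\Gamma$ of the normal space $N_\Gamma$ at the generic point of $\Gamma$. Let $F\langle\Gamma\rangle$ be the smallest subfield containing $F$ over which $\Gamma$ is defined.

\begin{lem}\label{normal.lem}
\begin{enumerate}
\item We have $\nu_\p=0$ if and only if $\p$ vanishes on $F\langle\Gamma\rangle$. Hence $\dim T_\Gamma=\trdeg_FF\langle\Gamma\rangle$.
\item If $\Gamma$ lies in no proper subvariety defined over $F$, then $T_\Gamma$ spans $N_\Gamma$ over $K(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
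(1) The equality $\nu_\p=0$ means that $\p$ preserves every graded piece of the homogeneous ideal of $\Gamma$. A subspace of $K^r$ is stable under $\p$ if and only if $\p$ kills the entries of its reduced echelon basis. These entries generate the field of definition.
\ps
(2) Let $(\OOO,\mm)$ be the local ring of $Z_K$ at $\Gamma$ and $\kappa:=K(\Gamma)$. By assumption $\OOO$ is a localization of $F(Z)\otimes_FK$. So $\mm/\mm^2$ is the kernel of
\[
(\Omega_{F(Z)/F}\otimes\kappa)\oplus(\Omega_{K/F}\otimes\kappa)\longrightarrow\Omega_{\kappa/F}.
\]
In characteristic zero this map is injective on the first summand. Thus $\mm/\mm^2$ injects into the second summand, and the claim follows by duality.
\end{proof}

Choose $\nu_1,\ldots,\nu_r\in T_\Gamma$ forming a basis of the $K(\Gamma)$-span of $T_\Gamma$, and write each $\nu\in T_\Gamma$ as
\begin{equation}\label{coeff.eq}
\nu=\varphi_1(\nu)\nu_1+\cdots+\varphi_r(\nu)\nu_r,\qquad\varphi_j(\nu)\in K(\Gamma).
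\end{equation}

\begin{defn}
The \emph{variation} $e(\Gamma)$ is the transcendence degree over $K$ of the field generated by all $\varphi_j(\nu)$.
\end{defn}
This field does not depend on the choice of the $\nu_j$, and $e(\Gamma)\leq\dim\Gamma$.

\section{A tower of models}

\subsection{Centers of contracted divisors}
A \emph{model} over a subfield $F$ is a smooth projective $F$-variety $Z$ with a birational morphism to $X_F$. We think of it as lying over the target of $f$, so that $f$ lifts to a birational map $g\colon X_K\dto Z_K$. Let $\HHH_Z$ be the strict transform on $Z_K$ of the system of hyperplane sections of the source, and let $L_Z$ be its divisor class.

Let $\EEE$ be the finite set of prime divisors of the source which are contracted by $f$. For $E\in\EEE$ we call $\overline{g(E)}\subseteq Z_K$ the \emph{center} of $E$ on $Z$. Let $a(E,Z)$ be the order along $E$ of the Jacobian of $g$, and $b(E,Z)$ the order along $E$ of the pullback of a general member of $\HHH_Z$. Both vanish if the center is a divisor, and both are positive otherwise. On the domain of $g$ we have
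\begin{equation}\label{pull.eq}
g^*K_Z\sim K_X-\sum_{E\in\EEE} a(E,Z)E,\qquad g^*L_Z\sim H+\sum_{E\in\EEE} b(E,Z)E .
\end{equation}
We put
\[
a(Z):=\sum_E a(E,Z)\deg E,\qquad b(Z):=\sum_E b(E,Z)\deg E .
\]
Choose $c$ such that $K_X+cH$ is very ample. Then $-\deg f^*K_X\leq cd$, and so $a(X)\leq Cd$. If $Z'\to Z$ is a morphism of models, then
\begin{equation}\label{discr.eq}
a(E,Z)=a(E,Z')+\ord_EK_{Z'/Z}.
\end{equation}
Hence $a(Z')\leq a(Z)\leq Cd$. The first inequality is strict if some center lies in a subvariety of codimension $\geq2$ whose ideal becomes invertible on $Z'$.

\subsection{Good models}
The class $L_X$ is a $K$-point of the Picard scheme of $X$. So it is defined over a subfield $F_0$ with $\trdeg_\kk F_0\leq h^1(X,\OOO_X)$. For a model $Z$ over $F\supseteq F_0$, the class $L_Z$ differs from the pullback of $L_X$ by exceptional divisors, hence is defined over $F$.

\begin{defn}
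A model $Z$ over $F\supseteq F_0$ is \emph{good} if the complete linear system $|L_Z|$ is base point free and no center lies in a subvariety of codimension $\geq2$ defined over $F$.
\end{defn}

\begin{lem}
Every model over $F\supseteq F_0$ is dominated by a good model over $F$.
\end{lem}
\begin{proof}
Among the dominating models over $F$ choose $Z$ with $a(Z)$ minimal. By \eqref{discr.eq} and principalization of ideals, the condition on the centers holds for $Z$ and for all models over $F$ dominating $Z$.

Let $U\subseteq H^0(Z,L_Z)$ be the smallest $F$-subspace such that $U\otimes_FK$ contains the sections defining $\HHH_Z$. Choose $Z'\to Z$ over $F$ on which the moving part of $U$ is base point free. The exceptional divisors of $Z'\to Z$ are defined over $F$. By minimality, $U$ vanishes along each of them to the same order as $\HHH_Z$, and $U$ has no fixed component on $Z$. Therefore $L_{Z'}$ is the class of the moving part of $U$.
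\end{proof}

\subsection{Construction of the tower}\label{tower.sec}
Let $Z_0$ be a good model over $F_0$. Suppose that a good model $Z_i$ over $F_i$ has been constructed and that $a(Z_i)>0$. We select a center $\Gamma_i\subseteq (Z_i)_K$ as follows.
\begin{itemize}
\item If there is a center of codimension $\geq3$, then $\Gamma_i$ is one of these.
\item Otherwise, $\Gamma_i$ is a center of codimension $2$ along which $\HHH_{Z_i}$ has the largest multiplicity.
\end{itemize}
Put $F_{i+1}:=F_i\langle\Gamma_i\rangle$, and let $Z_{i+1}$ be a good model over $F_{i+1}$ which dominates the blowup of $\Gamma_i$. We abbreviate
\[
a_i:=a(Z_i),\quad b_i:=b(Z_i),\quad L_i:=L_{Z_i},\quad p_i:=\dim T_{\Gamma_i}=\trdeg_{F_i}F_{i+1}.
\]
Since $a_{i+1}<a_i$, the construction ends with a model $Z_l$ such that
\[
a_l=b_l=0,\qquad l\leq a_0\leq Cd .
\]

\begin{lem}\label{last.lem}
We have $\trdeg_{F_l}K\leq h^0(X,T_X)$.
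\end{lem}
\begin{proof}
Identify $K(Z_l)$ with the function field of the source by means of $g$. A derivation $\p\in\Der_{F_l}K$ has two extensions to this field: $\p'$, which kills $\kk(X)$, and $\p''$, which kills $F_l(Z_l)$. Their difference $\xi_\p$ is a rational vector field on $X_K$.

Since $g$ contracts no divisor, the local ring of any prime divisor of $X_K$ is also a local ring of $(Z_l)_K$. So it is preserved by both $\p'$ and $\p''$, and $\xi_\p$ is regular. If $\xi_\p=0$, then $\p$ preserves the ideal of the graph of $f$, and so $\p=0$ by Lemma~\ref{normal.lem}(1) and Section~\ref{generic.sec}. Thus $\p\mapsto\xi_\p$ is a $K$-linear embedding into $H^0(X_K,T_{X_K})$.
\end{proof}

\section{Restriction to a linear section}\label{section.sec}

\subsection{Centers of small variation}
The centers of small variation can be counted all at once.

\begin{prop}\label{section.prop}
For $1\leq s\leq n-1$ we have
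\[
\tau\leq Cd^s+\sum_{i:\ e(\Gamma_i)\geq s}p_i .
\]
\end{prop}
\begin{proof}
(a) Call an index $i$ \emph{small} if $e(\Gamma_i)\leq s-1$. For such an $i$ let $B_i$ be the affine variety whose coordinate ring is generated by the functions $\varphi_j(\nu)$ of \eqref{coeff.eq}. Choose a smooth dense open set $\Gamma_i^\circ\subseteq\Gamma_i$ on which these functions are regular and the $\nu_j$ are everywhere linearly independent. Choose $E_i\in\EEE$ with center $\Gamma_i$, and a dense open set $E_i^\circ\subseteq E_i$ which lies in the domain of $g_i\colon X_K\dto(Z_i)_K$ and is mapped into $\Gamma_i^\circ$.

The fibers of the dominant morphism $E_i^\circ\to B_i$ have dimension $\geq n-s$. So for a general linear section $\Sigma\subseteq X_K$ of dimension $s$, some component $\Sigma_i$ of $\Sigma\cap E_i^\circ$ dominates $B_i$. The $\kk$-points of a Grassmannian are dense over $K$. We may therefore take $\Sigma$ smooth, irreducible, defined over $\kk$, and general with respect to the whole tower.
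\ps
(b) By Lemma~\ref{cone.lem}, the map $f$ is given by $N+1$ sections of $\OOO(d)$, and all $E\in\EEE$ lie in the zero set of a nonzero section of $\OOO(a(X))$. We fix these sections before choosing $\Sigma$. Restrict them to $\Sigma$, and let $F_\Sigma$ be the subfield generated by the coordinates of the restrictions with respect to bases defined over $\kk$. By \eqref{min.eq},
\[
\trdeg_\kk F_\Sigma\leq Cd^s .
\]
The rational map $f|_\Sigma$ and all components of the divisors $\Sigma\cap E$ are defined over $F_\Sigma$.
\ps
(c) Let $i$ be small, and let $\p$ be a derivation of $K$ which kills $F_i$ and $F_\Sigma$. We claim that $\p$ kills $F_{i+1}$.

Both $g_i|_\Sigma$ and the closure of $\Sigma_i$ are defined over the subfield generated by $F_i$ and $F_\Sigma$. Hence so is $\Lambda:=\overline{g_i(\Sigma_i)}\subseteq\Gamma_i$, and $\p$ preserves the ideal of $\Lambda$. In particular, $\p$ sends the ideal of $\Gamma_i$ into that of $\Lambda$, which means that $\nu_\p$ vanishes along $\Lambda$. So the functions $\varphi_j(\nu_\p)$ vanish on $\Lambda\cap\Gamma_i^\circ$. They come from $B_i$, which is dominated by this set. Thus $\nu_\p=0$, and Lemma~\ref{normal.lem}(1) gives the claim.
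\ps
(d) Consider the decreasing chain of vector spaces $\Der_{F_\Sigma}K\cap\Der_{F_i}K$. The first has codimension $\leq Cd^s$ in $\Der_\kk K$, and the last has dimension $\leq C$ by Lemma~\ref{last.lem}. At step $i$ the dimension drops by at most $p_i$, and by (c) it does not drop if $i$ is small.
\end{proof}

\subsection{The general upper bound}
Every $\Gamma_i$ has codimension $\geq2$, and so $e(\Gamma_i)\leq n-2$. For $s=n-1$ the sum in Proposition~\ref{section.prop} is therefore empty, and we get $\tau\leq Cd^{n-1}$. This is the first statement of Theorem~A.

\section{Varieties without a conic bundle structure}\label{gap.sec}
In this section we prove Theorem~B. Until the final proof we assume that $n\geq3$.

\subsection{Centers of maximal variation}
We will use subadjunction, which goes back to \name{Kawamata} \cite{Ka}, in the following form due to \name{Fujino--Hashizume} \cite[Theorem~1.1]{FH}.
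\ps
\emph{Let $Z$ be smooth and projective, $\Delta$ an effective $\QQ$-divisor, and $\Gamma\subseteq Z$ the center of a divisor of discrepancy $-1$. Assume that $(Z,\Delta)$ is log canonical at the generic point of $\Gamma$. Then on the normalization $\bar\Gamma$ one has
\[
(K_Z+\Delta)|_{\bar\Gamma}\sim_\RR K_{\bar\Gamma}+B+M,
\]
where $B$ is effective and $M$ is the pushforward of a nef divisor on a resolution of $\bar\Gamma$.}

\begin{prop}\label{center.prop}
Let $Z$ be a good model over $F$, and put $L:=L_Z$. Let $\Gamma$ be a center of codimension $2$ with $e(\Gamma)=n-2$, and put $m:=\mult_\Gamma\HHH_Z$. Then
\[
\dim T_\Gamma\leq 2\Big(\frac2m\Big)^{n-2}L^{n-2}\cdot\Gamma+2n .
\]
\end{prop}
\begin{proof}
Set $\gamma:=n-2$. Let $\rho\colon\tilde\Gamma\to\bar\Gamma$ be a sufficiently high resolution and $\iota\colon\tilde\Gamma\to Z_K$ the induced morphism. Since $Z$ is good, the smallest $F$-subvariety containing $\Gamma$ is a divisor or $Z$ itself.
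\ps
(a) Suppose that it is a divisor $D$. Then $D$ is smooth at the generic point of $\Gamma$. We replace $D$ by a resolution over $F$, and $\Gamma$ by its strict transform. The derivations in $\Der_FK$ preserve the ideal of $D$, and so
\[
T_\Gamma\subseteq H^0(\Gamma,\OOO_D(\Gamma)|_\Gamma).
\]
Let $R$ be the moving part of this linear system on $\tilde\Gamma$, which we may assume to be free. It defines a generically finite map because $e(\Gamma)=\gamma$.

A general member of $\HHH_Z$ restricts to $D$ as $m'\Gamma+G$, where $m'\geq m$ and $G\geq0$ does not contain $\Gamma$. Hence $\iota^*L-mR$ is effective up to linear equivalence. Both $\iota^*L$ and $R$ are nef, so $m^\gamma R^\gamma\leq L^\gamma\cdot\Gamma$. Now the claim follows from \eqref{min.eq}.
\ps
(b) In the remaining case $T_\Gamma$ spans the two-dimensional space $N_\Gamma$, by Lemma~\ref{normal.lem}(2). Let $\Theta\subseteq\bigwedge^2N_\Gamma$ be the $K$-span of all $\nu\wedge\nu'$ with $\nu,\nu'\in T_\Gamma$. By Cramer's rule, $\dim T_\Gamma\leq2\dim\Theta$, and the $\varphi_j(\nu)$ are ratios of elements of $\Theta$. So $\Theta$ defines a generically finite map. We claim that
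\begin{equation}\label{theta.eq}
\Theta\subseteq H^0(\tilde\Gamma,K_{\tilde\Gamma}-\iota^*K_Z).
\end{equation}
Using \'etale coordinates, extend $\p\in\Der_FK$ locally to a derivation $\tilde\p$ of $\OOO_{\tilde\Gamma}$. Then $\tilde\nu:=\iota^*\circ\p-\tilde\p\circ\iota^*$ is a regular local section of $\iota^*T_Z$ which lifts $\nu_\p$. For two such lifts, $w\mapsto\tilde\nu\wedge\tilde\nu'\wedge d\iota(w)$ is a regular homomorphism $\bigwedge^\gamma T_{\tilde\Gamma}\to\bigwedge^n\iota^*T_Z$. It depends only on $\nu\wedge\nu'$, and this proves \eqref{theta.eq}. Again let $R$ denote the free moving part of $\Theta$.
\ps
(c) Let $\Delta$ be the average of three general members of $\HHH_Z$, and let $c$ be its log canonical threshold at the generic point of $\Gamma$. Blowing up $\Gamma$ shows that $c\leq2/m$. The coefficients of $c\Delta$ are at most $2/3$. So the threshold is computed by a divisor with center $\Gamma$, and subadjunction gives
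\[
cL|_{\bar\Gamma}\sim_\RR(K_{\bar\Gamma}-K_Z|_{\bar\Gamma})+B+M .
\]
Let $A$ be ample on $\bar\Gamma$ and $\eps>0$. Then $M+\eps A$ is the pushforward of a big divisor, hence is $\RR$-linearly equivalent to an effective one. By \eqref{theta.eq} there is a divisor $G\geq0$ such that
\[
cL|_{\bar\Gamma}+\eps A\sim_\RR\rho_*R'+G
\]
for all members $R'$ of the moving part of $\Theta$. The pullback of the right hand side is effective and has the form $R'+G'$, where $G'$ does not depend on $R'$. Since the system is free, $G'\geq0$.

Comparing nef divisors as in (a) and letting $\eps\to0$, we obtain $R^\gamma\leq c^\gamma L^\gamma\cdot\Gamma$. It remains to apply \eqref{min.eq}.
\end{proof}

\subsection{The loss of volume}
Let $i_0\leq l$ be the first index for which all centers on $Z_{i_0}$ have codimension $\leq2$. The same then holds for all $i\geq i_0$. For $i_0\leq i<l$ put
\[
m_i:=\mult_{\Gamma_i}\HHH_{Z_i}\geq1 .
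\]

\begin{lem}\label{loss.lem}
For $i_0\leq i<l$ the sequence $m_i$ is non-increasing, and the following hold.
\begin{enumerate}
\item $b(E,Z_i)\leq m_i\,a(E,Z_i)$ for all $E\in\EEE$.
\item $b_i-b_{i+1}\leq m_i(a_i-a_{i+1})$.
\item $L_i^n-L_{i+1}^n\geq m_i^2\,L_i^{n-2}\cdot\Gamma_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E\in\EEE$ have a center of codimension $2$ on $Z_i$, with local ring $R_0$. The successive quadratic transforms along $\ord_E$ form a finite chain
\[
R_0\subseteq R_1\subseteq\cdots\subseteq R_t=\OOO_{X_K,E}.
\]
The local ring of the center of $E$ on $Z_{i+1}$ is one of the $R_j$, see \cite{Ab}. The multiplicity $\mu_j$ of the strict transform of $\HHH_{Z_i}$ at $R_j$ does not increase with $j$, so $\mu_j\leq m_i$. In passing from $(R_j,\mm_j)$ to $R_{j+1}$, the number $a(E,\cdot)$ drops by $\ord_E\mm_j$, and $b(E,\cdot)$ drops by $\mu_j\ord_E\mm_j$. This gives the monotonicity, (1) and (2).
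\ps
For (3), denote by $\pi$ the morphism $(Z_{i+1})_K\to(Z_i)_K$. Take general members $H_1,H_2$ of $\HHH_{Z_i}$ with strict transforms $H_1',H_2'$, and write $\pi^*H_2=H_2'+G$. Then
\[
H_1\cdot H_2=\pi_*(H_1'\cdot H_2')+\pi_*(H_1'\cdot G).
\]
The last cycle is effective. It contains $\Gamma_i$ with coefficient $\geq m_i^2$, by Noether's formula in the local ring at $\Gamma_i$. Since $L_i$ and $L_{i+1}$ are nef and $G\geq0$, we conclude that
\[
L_i^n\geq(\pi^*L_i)^{n-2}\cdot L_{i+1}^2+m_i^2L_i^{n-2}\cdot\Gamma_i\geq L_{i+1}^n+m_i^2L_i^{n-2}\cdot\Gamma_i.\qedhere
\]
\end{proof}

Combining (3) with Proposition~\ref{center.prop} we get
\begin{equation}\label{cost.eq}
p_i\leq 2^{n-1}\,\frac{L_i^n-L_{i+1}^n}{m_i^n}+2n\qquad\text{if }e(\Gamma_i)=n-2 .
\end{equation}

\subsection{A bound for the volume}
The absence of conic bundles enters only in the next statement. Its proof uses that the terminal Fano varieties of a given dimension form a bounded family \cite[Theorem~1.1]{Bi}.

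\begin{prop}\label{volume.prop}
Assume that $X$ is uniruled and $\beta(X)\leq n-2$. Let $Z$ be a good model, and let $\mu\geq1$ be an integer such that $b(E,Z)\leq\mu\,a(E,Z)$ for all $E\in\EEE$. Then
\[
L_Z^n\leq C\mu^n\Big(1+\frac{b(Z)}{\mu}\Big)^{n-2}.
\]
\end{prop}
\begin{proof}
(a) Write $L:=L_Z$. Fix a free rational curve on $X$, of degree $h$. A general deformation $\ell$ of it avoids the indeterminacy locus of $g$ \cite[II.3.7]{Ko}. It satisfies $K_X\cdot\ell\leq-2$ and $E\cdot\ell\geq0$ for all $E\in\EEE$. With $\lambda:=1/(2\mu h)$, formula \eqref{pull.eq} yields
\[
(K_Z+\lambda L)\cdot g_*\ell\leq-2+\lambda h+\sum_E\big(\lambda b(E,Z)-a(E,Z)\big)E\cdot\ell<0 .
\]
The curves $g(\ell)$ cover a dense subset of $Z_K$. So $K_Z+\lambda L$ is not pseudoeffective.
\ps
(b) Let $G\in|L|$ be general. It is smooth and irreducible, and $(Z_K,\lambda G)$ is terminal. By \cite[Corollary~1.3.3]{BCHM}, a minimal model program for this pair ends with a Mori fiber space $Y\to S$. Being big, $G$ is not contracted. Hence $Y$ is terminal, and so is the general fiber $\Phi$. Moreover,
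\[
L_Y|_\Phi\equiv-tK_\Phi\quad\text{with}\quad 0<t<1/\lambda,
\]
where $L_Y$ is the pushforward of $L$. Put $s:=\dim S\leq n-2$ and $r:=n-s$.

By boundedness, $\Phi$ has a very ample divisor $A$ with $-K_\Phi\cdot A^{r-1}\leq C$. Therefore a nonzero section of $jL_Y|_\Phi$ has order at most $jL_Y|_\Phi\cdot A^{r-1}\leq Cj\mu$ at each smooth point of $\Phi$.
\ps
(c) Put $e:=H^n+b(Z)$. By \eqref{pull.eq} and Lemma~\ref{cone.lem}, multiplication by the $j$-th power of a fixed section gives an embedding
\[
H^0(Z_K,jL)\hookrightarrow H^0(X_K,jeH).
\]
Let $\Sigma\subseteq X_K$ be a general linear section of dimension $s$. It dominates $S$. At a general point of $\Sigma$ the fixed section does not vanish, the maps to $Z_K$ and to $Y$ are local isomorphisms, and the map to $S$ is smooth. By (b), a section of $jL$ which vanishes along $\Sigma$ to order $>Cj\mu$ vanishes on the general fiber, and so is zero.

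The conormal bundle of $\Sigma$ is $\OOO_\Sigma(-1)^r$. Filtering by the order of vanishing along $\Sigma$, we find
\[
h^0(Z_K,jL)\leq(Cj\mu+1)^r\,h^0(\Sigma,jeH).
\]
Letting $j\to\infty$ gives $L^n\leq C\mu^re^s\leq C\mu^n(1+b(Z)/\mu)^s$.
\end{proof}

\subsection{Summing over the tower}
\begin{proof}[Proof of Theorem~B]
If $X$ is not uniruled, then $\delta_X$ is bounded, see Section~\ref{problem.sec}. Uniruled surfaces are ruled. So we may assume that $n\geq3$ and that $X$ is as in Proposition~\ref{volume.prop}. By Proposition~\ref{section.prop} with $s=n-2$, it suffices to show that
\[
\sum_{i\in I}p_i\leq Cd^{n-2},\qquad\text{where } I:=\{i\mid e(\Gamma_i)=n-2\}.
\]
Note that all $i\in I$ satisfy $i\geq i_0$.

For $\mu=1,2,4,\ldots$ let $I_\mu$ be the interval of those $i$ with $\mu/2<m_i\leq\mu$. We only consider the $\mu$ for which $I_\mu$ is nonempty. There are at most $l\leq a_0$ of them. Let $i(\mu)$ be the first element of $I_\mu$.

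The differences $L_i^n-L_{i+1}^n$ are nonnegative and telescope. Using \eqref{cost.eq}, and then Lemma~\ref{loss.lem}(1) and Proposition~\ref{volume.prop}, we get
\[
\sum_{i\in I\cap I_\mu}p_i\leq C\,\frac{L_{i(\mu)}^n}{\mu^n}+2n|I_\mu|\leq C\Big(1+\frac{b_{i(\mu)}}{\mu}\Big)^{n-2}+2n|I_\mu| .
\]
Since $b_l=0$, Lemma~\ref{loss.lem}(2) implies that
\[
\sum_\mu\frac{b_{i(\mu)}}{\mu}\leq\sum_{j=i_0}^{l-1}(a_j-a_{j+1})\sum_{\mu\geq m_j}\frac{m_j}{\mu}\leq2a_0 .
\]
As $n-2\geq1$, it follows that
\[
\sum_{i\in I}p_i\leq C(3a_0)^{n-2}+2na_0\leq Cd^{n-2}.\qedhere
\]
\end{proof}

\section{Birationally solid varieties}\label{solid.sec}
In this section $X$ is birationally solid, hence rationally connected. We keep $K$, $f$ and $\tau$ from Section~\ref{generic.sec}, but we use another sequence of models.

\subsection{Fano models}
Fix a rational number $0<\alpha_*\leq1/2$ such that $K_X+\alpha_*H$ is not pseudoeffective.

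A \emph{Fano model} over a subfield $F$ is an $F$-variety $Y$ with a birational map to the target $X_F$, such that $Y_K$ is a $\QQ$-factorial terminal Fano variety of Picard number one. We define $\HHH_Y$ as before. For a rational number $0<\alpha\leq\alpha_*$ we say that $Y$ has \emph{level} $\alpha$ if $(Y_K,\alpha H_Y)$ is terminal for a general $H_Y\in\HHH_Y$. In this case
\begin{equation}\label{NF.eq}
\alpha H_Y\equiv-tK_Y\quad\text{with}\quad t<1 .
\end{equation}
This is the Noether--Fano inequality. Indeed, if $K_Y+\alpha H_Y$ were nef, then terminality would make $K_W+\alpha H_W$ pseudoeffective on a common resolution $W$, and hence also $K_X+\alpha H$.

By \cite[Theorem~1.1]{Bi} and resolution in families, a Fano model has the following data, defined over $F$.
\begin{itemize}
\item A very ample multiple $A$ of $-K_Y$ with $A^n\leq C$.
\item A resolution $\pi\colon\tilde Y\to Y$ and a very ample divisor $G$ on $\tilde Y$ such that $G+\pi^*K_Y$ is nef and $(\tilde Y,G)$ belongs to a bounded family.
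\end{itemize}
We also need the following special case of \cite[Theorem~1.8]{Bi}.
\ps
\emph{Given $n$ and $r$, there is a $t_0>0$ with this property: if $(Y,B)$ is a $\QQ$-factorial projective $\frac12$-lc pair of dimension $n$, and $A$ is very ample with $A^n\leq r$ and $A-B$ pseudoeffective, then $(Y,(1+t_0)B)$ is log canonical.}
\ps
By \eqref{NF.eq}, there is thus a rational number $0<\eps\leq1/2$, depending only on $n$, such that $(Y_K,(1+2\eps)\alpha H_Y)$ is klt for every Fano model of level $\alpha$.

\subsection{Raising the level}
\begin{lem}\label{level.lem}
Let $Y$ be a Fano model over $F$ of level $\alpha$, and assume that $\alpha':=(1+\eps)\alpha\leq\alpha_*$. Then there is a Fano model of level $\alpha'$ over a subfield $F'\supseteq F$ with $\trdeg_FF'\leq C$.
\end{lem}
\begin{proof}
Put $B:=\alpha H_Y$. We write $A_Y(v)$ for the log discrepancy of a divisorial valuation $v$.
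\ps
(a) Let $W$ be a common resolution of $Y_K$ and the source, and $H_W$ the strict transform of $H_Y$. We may assume that $H_W$ is smooth and big, so that $(W,\alpha'H_W)$ is terminal. Run a minimal model program for this pair, first over $Y_K$ and then absolutely \cite{BCHM}. It ends with a Mori fiber space $Y'$, whose base is a point because $X$ is solid. The divisor $H_W$ is not contracted, so $(Y',\alpha'H_{Y'})$ is terminal.

Apply the negativity lemma \cite[Lemma~3.39]{KM} to the relative minimal model. It shows that every prime divisor $v$ of $Y'$ which is exceptional over $Y_K$ satisfies
\begin{equation}\label{neg.eq}
A_Y(v)-(1+\eps)v(B)\leq1 .
\end{equation}

(b) Fix an integer $c>8/\eps$, and let $\JJJ$ be the multiplier ideal of $c\,\pi^*B$ on $\tilde Y_K$. The sheaf $\JJJ\otimes\OOO(K_{\tilde Y}+(c+n+1)G)$ is globally generated \cite[Proposition~9.4.26]{La}. So $\JJJ$ is determined by a subspace of a vector space of bounded dimension which is defined over $F$. Hence $\JJJ$ is defined over a subfield $F'\supseteq F$ with $\trdeg_FF'\leq C$.

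The definition of $\JJJ$ and subadditivity \cite[Theorem~9.5.20]{La} give
\[
c\,v(B)-A_{\tilde Y}(v)\leq v(\JJJ)\leq c\,v(B).
\]
Consequently the function
\[
A'(v):=A_Y(v)-\frac{1+2\eps}{c}\,v(\JJJ)
\]
is positive. It is the log discrepancy function of a sub-klt pair defined over $F'$. By \cite[Proposition~2.36]{KM} there is a resolution $W'\to\tilde Y$ over $F'$ on which all $v$ with $A'(v)<1$ appear as divisors.
\ps
(c) Let $v$ be a prime divisor of $Y'$ which is exceptional over $\tilde Y_K$. Then $A_Y(v)\geq A_{\tilde Y}(v)\geq2$, and so $v(B)\geq A_Y(v)/4$ by \eqref{neg.eq}. Therefore
\[
A'(v)\leq A_Y(v)-(1+2\eps)v(B)+\frac2cA_Y(v)\leq1-\Big(\frac\eps4-\frac2c\Big)A_Y(v)<1 .
\]
This shows that $W'_K\dto Y'$ is a birational contraction. It is given by a complete linear system, namely that of the strict transform of a general very ample divisor of $Y'$. Since $W'$ is rationally connected, $\Pic W'_K=\Pic W'$. So $Y'$ and the map $W'\dto Y'$ are defined over $F'$.
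\end{proof}

\begin{proof}[Proof of Theorem~C]
Fix a Fano model $Y$ over $\kk$, with $A$ and $\pi$ as above. By Lemma~\ref{cone.lem}, the map from the source to $Y_K$, embedded by $A$, is given by forms of degree $\leq Cd$. Comparing nef divisors on a common resolution, we get $H_Y\cdot A^{n-1}\leq Cd^{n-1}$. So $\pi^*H_Y$ has multiplicity $\leq Cd^{n-1}$ at every point, and therefore
\[
v(H_Y)\leq Cd^{n-1}A_{\tilde Y}(v)\leq Cd^{n-1}A_Y(v)
\]
for all $v$. If $v$ is exceptional over $Y$, then $A_Y(v)\geq1+1/r$, where $r$ is the Cartier index of $K_Y$. It follows that $Y$ has some level $\alpha\geq1/(Cd^{n-1})$.

After at most $C\log d$ applications of Lemma~\ref{level.lem} we reach a Fano model $Y'$ of level $>\alpha_*/(1+\eps)$, over a subfield $F$ with $\trdeg_\kk F\leq C\log d$. By \eqref{NF.eq}, the system $\HHH_{Y'}$ has bounded degree. By Lemma~\ref{cone.lem} and \eqref{min.eq}, the birational map from $Y'_K$ to the source is then given by a bounded number of coefficients. So $f$ is defined over an extension of $F$ of transcendence degree $\leq C$, and $\tau\leq C\log d$.
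\end{proof}

\section{Examples}

\subsection{Substitution of polynomials}
The polynomial lower bounds come from the following observation.

\begin{lem}\label{subst.lem}
Let $X\dto S$ be dominant with geometrically irreducible generic fiber $Y$, and let $s:=\dim S\geq1$. Assume that $Y$ has an injective family $(\sigma_u)$ of birational self-maps, defined over $\kk(S)$ and parametrized by a dense open subset of the affine line. Then $\delta_X(d)\geq C^{-1}d^s$ for large $d$.
\end{lem}
\begin{proof}
The images under $\sigma_u$ of the coordinate functions of $X$ are fixed rational functions of $u$ with coefficients in $\kk(X)$. Substitute for $u$ a general polynomial of degree $\leq e$ in a transcendence basis of $\kk(S)$. This gives an injective family of dimension $\binom{e+s}{s}$. The polar divisor of $u$ has degree $\leq Ce$, so the members of the family have degree $\leq C(e+1)$.
\end{proof}

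\subsection{Optimality of the bounds}
\begin{exa}\label{conic.exa}
Let $X\dto S$ be a fibration by rational curves. Its generic fiber is birational to a conic $x^2-ay^2=b$ with $a,b\in\kk(S)^*$. The automorphisms
\[
\sigma_u(x,y):=\Big(\frac{(u^2+a)x+2auy}{u^2-a},\ \frac{2ux+(u^2+a)y}{u^2-a}\Big)
\]
of this conic form an injective family. Lemma~\ref{subst.lem} with $s=n-1$ completes the proof of Theorem~A.
\end{exa}

\begin{exa}\label{cubic.exa}
Let $n\geq3$, let $S$ be an abelian variety of dimension $n-2$, and let $a\in\kk(S)$ be a function which is not a cube. Choose $X\to S$ whose generic fiber is the cubic surface
\[
Y\colon\ x_0^3+x_1^3+x_2^3=ax_3^3 .
\]
This surface has Picard number one over $\kk(S)$. By the theorems of \name{Segre} and \name{Manin}, it is not birational to a conic bundle over this field, see \cite{Ma,Is}. All rational curves of $X$ are contracted in $S$. So a conic bundle structure on $X$ would induce one on $Y$, and Theorem~B applies to $X$.

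On the other hand, $Y$ has a rational point and is therefore unirational \cite{Ko2}. Let $u\mapsto p(u)$ be a birational parametrization of a general rational curve on $Y$ over $\kk(S)$, and let $\sigma_u$ be the involution given by projection from $p(u)$. Lemma~\ref{subst.lem} shows that $\delta_X(d)$ has order exactly $d^{n-2}$. For $n=2$ an abelian surface has the same property.
\end{exa}

\begin{exa}\label{V6.exa}
Let $X\subseteq\PP^5$ be a general intersection of a quadric and a cubic. By \name{Iskovskikh--Pukhlikov} \cite{IP}, it is birationally rigid. Moreover, each line $\ell\subseteq X$ gives a birational involution $\sigma_\ell$, and these involutions generate their free product.

The lines of $X$ form a curve. So the general products $\sigma_{\ell_1}\cdots\sigma_{\ell_m}$ form an injective family of dimension $m$ and of degree $\leq C^m$. Together with Theorem~C, this shows that $\delta_X(d)$ has order exactly $\log d$.
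\end{exa}

\end{document}
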